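\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{construction}{Construction}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Quantitative separation for Nash functions]{Quantitative separation and approximation theorems for Nash functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give degree bounds in three global theorems on Nash functions. Let $D$ bound the number and the degrees of the polynomials describing the semi-algebraic data in $\R^n$. We prove that a semi-algebraic set which is the zero set of an analytic function is the zero set of a Nash function of degree $2^{D^{O(n)}}$, and that this is optimal up to the constant in the top exponent. This determines the order of growth of the degrees in the geometric form of the separation theorem of Coste, Ruiz and Shiota. We also prove that Mostowski's theorem and Efroymson's approximation theorem hold with Nash functions of singly exponential degree $D^{n^{O(1)}}$.
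\end{abstract}

\maketitle

\section{Introduction and statement}

A Nash function on $\R^n$ is a real analytic function whose graph is semi-algebraic. The following three statements assert the existence of such functions.

\begin{theorem}\label{classical}
\leavevmode
\begin{enumerate}[(a)]
\item If $F,G\subset\R^n$ are disjoint closed semi-algebraic sets, some Nash function on $\R^n$ is positive on $F$ and negative on $G$.
\item \textup{(Approximation Theorem)} If $f$ and $\eps>0$ are continuous semi-algebraic functions on $\R^n$, some Nash function $g$ satisfies $|f-g|<\eps$.
\item \textup{(Separation Theorem)} A semi-algebraic set which is the zero set of an analytic function on $\R^n$ is the zero set of a Nash function on $\R^n$.
\end{enumerate}
\end{theorem}

Part (a) was proved by Mostowski \cite{Mos} and Part (b) by Efroymson \cite{Efr}. Part (c) is the geometric form of the separation problem, which asks whether Nash functions can tell apart the analytic components of an algebraic set (see \cite{CRS04} for its history). This problem was solved by Coste, Ruiz and Shiota for compact Nash manifolds \cite{CRS95}, using general N\'eron desingularization, and then by Coste and Shiota in the noncompact case \cite{CS}.

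Our subject is the degree of the Nash functions in Theorem \ref{classical}. This measure of complexity was studied in \cite{Ram}. The closest earlier work is \cite{CRS01}, where Nash data are parametrized by families in order to prove that the global problems on Nash functions have solutions of uniformly bounded complexity. Such uniformity fails for separation by polynomials \cite{AAB}. The size of the bounds has remained open: as far as we know, there was no explicit upper or lower bound for (c), and no bound for (a) or (b) which is polynomial in the size of the data when $n$ is fixed.

The classical proof of (a) \cite[Section 2.7]{BCR} shows where the difficulty lies. If $F=\{P_1\ge0,\dots,P_m\ge0\}$, one takes
\[
\eps-\sum_{i=1}^m\Bigl(\sqrt{P_i^2+\delta^2}-P_i\Bigr),
\]
where $\delta\ll\eps$ are small positive rational functions. In general $F$ is a union of many such sets. Each square root may double the degree, so the resulting bound is exponential in the length of the description of $F$.

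We use the following terminology. Throughout the paper $n\ge 2$ and $D\ge2$, and the constants implied by $O(\cdot)$ in degree and complexity bounds are absolute.

\begin{definition}
A semi-algebraic set has \emph{complexity} $D$ if it is a union of realizations of sign conditions on a family of at most $D$ polynomials of degree at most $D$. A map has complexity $D$ if its graph does. The \emph{degree} of a Nash function $h$ is the least total degree of a nonzero polynomial $P(X,T)$ such that $P(x,h(x))=0$ for all $x$.
\end{definition}

No condition is put on the coefficients. A graph has empty interior, so the product of the nonzero polynomials describing it vanishes on it. Thus a function of complexity $D$ is annihilated by a nonzero polynomial of degree at most $D^2$.

\begin{definition}
The \emph{analytic closure} of $\Omega\subset\R^n$ is the set of common zeros of all the analytic functions on $\R^n$ that vanish on $\Omega$.
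\end{definition}

We can now state our main theorem. Taking $\Omega=X$ gives Theorem \ref{classical}(c) with a bound.

\begin{theorem}[Quantitative Separation Theorem]\label{main}
\leavevmode
\begin{enumerate}[(a)]
\item Let $X\subset\R^n$ be a semi-algebraic set of complexity $D$, and let $\Omega$ be a relatively open subset of $X$. The analytic closure of $\Omega$ is the zero set of a Nash function on $\R^n$ of degree at most
\[
2^{D^{O(n)}}.
\]
\item For all $n,d\ge4$ there is a semi-algebraic subset of $\R^n$ of complexity $2d$ which is the zero set of a Nash function, but of no Nash function of degree less than
\[
2^{d^{\,n-3}}.
\]
\end{enumerate}
\end{theorem}

So, for $n\ge4$ and $D\ge8$, the double logarithm of the optimal bound is $\Theta(n\log D)$. The other two parts of Theorem \ref{classical} cost one exponential less.

\begin{theorem}[Quantitative Approximation Theorem]\label{approx}
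\leavevmode
\begin{enumerate}[(a)]
\item Let $F,G\subset\R^n$ be disjoint closed semi-algebraic sets of complexity $D$. There is a Nash function on $\R^n$, of complexity and degree $D^{n^{O(1)}}$, which is positive on $F$ and negative on $G$.
\item Let $f$ and $\eps>0$ be continuous semi-algebraic functions on $\R^n$ of complexity $D$. There is a Nash function $g$ on $\R^n$, of complexity and degree $D^{n^{O(1)}}$, such that $|f-g|<\eps$.
\end{enumerate}
\end{theorem}

In particular, the same bound works for every constant $\eps>0$.

Theorem \ref{main}(a) will be deduced from a statement about complex varieties, whose proof needs the polynomial dependence on $D$ in Theorem \ref{approx}.

\begin{theorem}[Equation of a union of branches]\label{branches}
Let $W\subset\C^n$ be an irreducible algebraic variety of degree $r$, let $\nu:Y\to W$ be its normalization, and let $A$ be a union of connected components of $\nu^{-1}(\R^n)$. Then $\nu(A)$ is the zero set of a Nash function on $\R^n$ of degree at most $2^{(2^nr)^{O(1)}}$.
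\end{theorem}

The proofs use neither Theorem \ref{classical} nor N\'eron desingularization.

\section{Proving Theorem \ref{approx}}

We replace the many square roots of the classical proof by one root of one polynomial. Membership in a semi-algebraic set is decided by a majority vote of polynomials, that is, by the sign of their median, and a median can be smoothed without a large increase in degree. Approximations are then obtained as solutions of monotone equations.

We need three standard facts \cite[Chapters 7, 14 and 16]{BPR}, in which $k\ge2$.
\begin{enumerate}[(F1)]
\item A family of $D$ polynomials of degree at most $D$ in $k$ variables has $D^{O(k)}$ realizable sign conditions.
\item A first-order formula built on such a family, with a bounded number of quantifier blocks, defines a set of complexity $D^{k^{O(1)}}$.
\item If $S\subset\R^k$ has complexity $D$, every union of connected components of $S$ has complexity $D^{k^{O(1)}}$.
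\end{enumerate}

\begin{notation}
In this section a number is \emph{small} if it is at most $D^{n^{O(1)}}$. A \emph{weight} is a polynomial $c(1+|x|^2)^N$ with $c\ge1$. A condition $\Theta(x,s)$ on $\R^n\times[1,\infty)$ \emph{holds eventually} if for every compact $C\subset\R^n$ there is $s_C$ such that $\Theta(x,s)$ holds for all $x\in C$ and $s\ge s_C$.
\end{notation}

\begin{lemma}\label{weight}
If a semi-algebraic condition $\Theta$ of complexity $D$ holds eventually, there is a weight $w$ of degree $D^{n^{O(1)}}$ such that $\Theta(x,w(x))$ holds for all $x\in\R^n$.
\end{lemma}

\begin{proof}
Let $\alpha(t)$ be the infimum of the $s_0\ge1$ such that $\Theta(x,s)$ holds for $|x|\le t$ and $s\ge s_0$. This function is finite and nondecreasing. By (F2) it is annihilated by a nonzero polynomial of small degree $N$. By Cauchy's bound on roots, $\alpha(t)/t^N$ is bounded as $t\to\infty$. Hence $c(1+|x|^2)^N>\alpha(|x|)$ for all $x$ if $c$ is large.
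\end{proof}

Smallness is preserved by a bounded number of nested applications of Lemma \ref{weight}, and of (F2) with $O(n)$ variables. Unless another justification is given, this is why the objects defined below have small complexity.

The next proposition is close in spirit to Mah\'e's description of semi-algebraic sets by signatures \cite{Mah}. Its proof uses random parities, as in the theory of threshold functions \cite{BS} and of small-bias spaces \cite{NN}.

\begin{proposition}\label{majority}
Let $S\subset\R^n$ be described by nonzero polynomials $P_1,\dots,P_m$, let $Q=P_1\cdots P_m$, and let $\kappa$ be the number of their realizable sign conditions in $\{-1,1\}^m$. There is a list of $\kappa^5$ polynomials of the form $\pm\prod_{i\in I}P_i$ with the following property. If $Q(x)\ne0$, more than half of them are positive at $x$ when $x\in S$, and more than half are negative at $x$ when $x\notin S$.
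\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of these $\kappa$ sign conditions. Put $\chi(\sigma)=1$ if the realization of $\sigma$ lies in $S$, and $\chi(\sigma)=-1$ otherwise. Write $\sigma^I=\prod_{i\in I}\sigma_i$.

Choose $M=\kappa^4$ independent uniformly random subsets $I_1,\dots,I_M$ of $\{1,\dots,m\}$. For $\sigma\ne\sigma'$ the products $\sigma^{I_l}\sigma'^{I_l}$ are independent uniform signs. By Chebyshev's inequality their sum has absolute value at least $M/\kappa$ with probability at most $\kappa^{-2}$. There are fewer than $\kappa^2$ pairs, so we can fix a choice for which this happens for no pair.

Take the polynomials $g_{\sigma',l}=\chi(\sigma')\sigma'^{I_l}\prod_{i\in I_l}P_i$, for $\sigma'\in\Sigma$ and $l\le M$. If $x$ realizes $\sigma$, then
\[
\chi(\sigma)\sum_{\sigma',l}\sign g_{\sigma',l}(x)\ \ge\ M-(\kappa-1)M/\kappa\ >\ 0.\qedhere
\]
\end{proof}

The smoothing is done with the following observation of Nuij \cite{Nui}.

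\begin{lemma}\label{nuij}
If $p\in\R[T]$ has degree $N$ and only real roots, and $\eta>0$, then $(1+\eta\partial_T)^Np$ has $N$ simple real roots.
\end{lemma}

\begin{proof}
A root of $p$ of multiplicity $m$ has multiplicity $m-1$ in $p+\eta p'$. Moreover $p'/p$ takes the value $-1/\eta$ between any two consecutive distinct roots of $p$, and also to the left of the smallest one. This accounts for all $N$ roots of $p+\eta p'$, so the new roots are simple. It remains to iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}(a)]
We may assume that $F$ and $G$ are nonempty. The set $S=\{x\mid\dist(x,F)<\dist(x,G)\}$ has small complexity. Proposition \ref{majority} gives a nonconstant $Q$ and a list $g_1,\dots,g_{N_0}$. Their degrees are small, and so is $N_0$ by (F1). By Lemma \ref{weight} there is a weight $w$ such that, for all $v\in[0,1]^n$, the point $x+v/w(x)$ is in $S$ if $x\in F$ and outside $S$ if $x\in G$.

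Let $L=(N_0+2)\deg Q$ and $V=\{1/L,2/L,\dots,1\}^n$. Multiplying the functions
\[
g_i\bigl(x+v/w(x)\bigr),\qquad i\le N_0,\quad v\in V,
\]
by $w^{\deg Q}$, we get $N=N_0L^n$ polynomials $G_1,\dots,G_N$. Their number and degrees are small.

Fix $x\in F$. The polynomial $v\mapsto Q(x+v/w(x))$ is nonzero, so by the Schwartz--Zippel lemma it vanishes on a fraction at most $1/(N_0+2)$ of $V$. The fraction of the $G_i$ which are positive at $x$ is therefore at least
\[
\frac{N_0+1}{N_0+2}\cdot\frac{N_0+1}{2N_0}>\frac12 .
\]
In the same way more than half of them are negative at each point of $G$. So the $\lceil N/2\rceil$-th smallest of the numbers $G_i(x)$ is a continuous function $\lambda_0(x)$, positive on $F$ and negative on $G$.

For $\eta>0$ let $\lambda(x,\eta)$ be the $\lceil N/2\rceil$-th smallest root of
\[
p(x,\eta,T)=(1+\eta\partial_T)^N\prod_{i=1}^N\bigl(T-G_i(x)\bigr).
\]
By Lemma \ref{nuij} and the implicit function theorem, $\lambda$ is analytic. Since Descartes' rule is exact for real-rooted polynomials, the graph of $\lambda$ is described by the signs of $\eta$ and of the $\partial_T^kp$, $0\le k\le N$. So it has small complexity. As $\eta\to0$, $\lambda(\cdot,\eta)$ tends to $\lambda_0$ uniformly on compact sets. Lemma \ref{weight} now gives a weight $w'$ such that $\lambda(x,1/w'(x))$ is positive on $F$ and negative on $G$.
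\end{proof}

We next approximate a function on a set where it is a simple root of a Nash equation.

\begin{proposition}\label{local}
Let $f:\R^n\to[-\frac12,\frac12]$ and $\eps>0$ be continuous semi-algebraic functions. Let $u$ be a Nash function on $\R^{n+1}$ with $u(x,f(x))=0$ for all $x$, and let $K$ be a closed semi-algebraic set on which $\partial_Tu(x,f(x))>0$. If these data have small complexity, there is a Nash function $g:\R^n\to(-1,1)$ of small complexity with $|f-g|<\eps$ on $K$.
\end{proposition}

\begin{proof}
By Theorem \ref{approx}(a), choose a Nash function $k$ which is positive on $K$ and negative on $\{x\mid\partial_Tu(x,f(x))\le0\}$. Choose also a Nash function $k'$ which is positive on $K$ and negative on $\{k\le0\}$. Put $K'=\{k\ge0\}$. By Lemma \ref{weight} there is a function $\rho\le\min(\eps,\frac14)$, the inverse of a weight, such that $\partial_Tu>0$ when $x\in K'$ and $|T-f|\le2\rho$. In that region $u$ has the sign of $T-f$.

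\emph{Step 1: removing the other zeros of $u$.}
By Theorem \ref{approx}(a) in $\R^{n+1}$, choose Nash functions $a,b$ with
\begin{align*}
a&>0\ \text{ if } |T-f|\le\rho, & a&<0\ \text{ if } |T-f|\ge2\rho,\\
b&>0\ \text{ if } T-f\ge\rho, & b&<0\ \text{ if } T-f\le-\rho .
\end{align*}
For $\beta>0$ let $\varphi=(a+\sqrt{a^2+\beta^2})\,u+\beta b$. Consider the following condition on $(x,\beta)$.
\begin{itemize}
\item[$(*)$] If $x\in K'$, then on $[-1,1]$ the function $\varphi(x,\cdot)$ has the sign of $T-f$ wherever $|T-f|\ge\rho$, and has positive derivative at each of its zeros.
\end{itemize}
We claim that it holds eventually, with $s=1/\beta$. Let $x$ range over a compact subset of $K'$ and $T$ over $[-1,1]$. Where $|T-f|\ge2\rho$, we have $0<a+\sqrt{a^2+\beta^2}\le\beta^2/(2|a|)$, so the term $\beta b$ dominates. Where $\rho\le|T-f|\le2\rho$, both terms have the sign of $T-f$. Where $|T-f|\le\rho$, the function $\varphi$ and its $T$-derivative converge uniformly to $2au$ and its $T$-derivative. In this last region $2au$ vanishes only at $T=f$, with positive derivative. The claim follows by compactness.

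From now on $\beta$ is the inverse of a weight given by Lemma \ref{weight}. Then $\varphi$ is a Nash function on $\R^{n+1}$ satisfying $(*)$ for all $x$, since $\beta$ does not depend on $T$.

\emph{Step 2: an almost increasing function.}
Let $\tau(t)=t/\sqrt{1+t^2}$. We have
\[
\partial_T\,\tau(s\varphi)=s\,\partial_T\varphi\,(1+s^2\varphi^2)^{-3/2}.
\]
By $(*)$, $\varphi$ has no zero on the closed subset of $K'\times[-1,1]$ where $\partial_T\varphi\le0$. On compact parts of this subset the derivative above tends uniformly to $0$ as $s\to\infty$. So there is a weight $w$ such that $\psi=\tau(w\varphi)$ satisfies, on $K'\times[-1,1]$,
\begin{equation}\label{psi}
\partial_T\psi>-\tfrac14,\qquad\text{and}\qquad \sign(T-f)\,\psi>\tfrac12\ \text{ if } |T-f|\ge\rho .
\end{equation}

\emph{Step 3: the equation.}
For a weight $w'$ let $\theta=(1+\tau(w'k'))/2$. Then $0<\theta<1$, and $\theta>\frac12$ on $K$. Since $k'<0$ on the closed set $\{k\le0\}$, we can choose $w'$ so that $\theta<\frac14$ and $\theta|\partial_T\psi|<\frac14$ on $\{k\le0\}\times[-1,1]$. Put
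\[
\Psi(x,T)=\theta(x)\psi(x,T)+T/4 .
\]
By this choice, \eqref{psi} and $|\psi|<1$, we have $\partial_T\Psi>0$ on $\R^n\times[-1,1]$, and $\Psi(x,-1)<0<\Psi(x,1)$ for all $x$. The unique zero $g(x)$ of $\Psi(x,\cdot)$ in $(-1,1)$ is therefore a Nash function, of small complexity. If $x\in K$, $|T|\le1$ and $|T-f|\ge\rho$, then $|\theta\psi|>\frac14$ and so $\Psi\neq0$. Hence $|g-f|<\rho\le\eps$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}(b)]
Dividing $f$ and $\eps$ by a weight, we may assume $|f|\le\frac12$. Let $P(X,T)$ be a square-free polynomial of small degree annihilating $f$. Then $\Delta=\Res_T(P,\partial_TP)$ is a nonzero polynomial, and $\partial_TP(x,f(x))\ne0$ whenever $\Delta(x)\ne0$. Choose a weight $w$ such that
\[
|f(x+v/w(x))-f(x)|<\eps(x)/4\qquad\text{for all } x \text{ and all } |v|\le1 .
\]

The set of $(x,v_0,\dots,v_n)$ such that $\Delta(x+v_k/w(x))=0$ for all $k$ has dimension at most $n+(n+1)(n-1)<n(n+1)$. So there are $v_0,\dots,v_n$ in the unit ball for which the functions $\Delta_k(x)=\Delta(x+v_k/w(x))$ have no common zero. Put
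\[
\theta_k=\frac{\Delta_k^2}{\sum_l\Delta_l^2},\qquad
K_k=\Bigl\{\theta_k\ge\frac{\eps}{4(n+1)}\Bigr\},\qquad
f_k(x)=f\bigl(x+v_k/w(x)\bigr).
\]
Proposition \ref{local} applies to $f_k$, $K_k$ and $u_k(x,T)=(P\,\partial_TP)(x+v_k/w(x),T)$. It gives a Nash function $g_k$ with $|g_k|<1$ everywhere and $|g_k-f_k|<\eps/4$ on $K_k$. Thus $|g_k-f|<\eps/2$ on $K_k$, and $g=\sum_k\theta_kg_k$ satisfies
\[
|g-f|\le\frac\eps2+(n+1)\cdot\frac{\eps}{4(n+1)}\cdot\frac32<\eps .
\]
The graph of $g$ is defined from those of the $g_k$ with one block of $n+1$ quantified variables, so it has small complexity.
\end{proof}

\section{Proving Theorems \ref{branches} and \ref{main}}

We first find a function on $Y$, with Nash coefficients, whose real part is positive on $A$ and negative on the rest of $\nu^{-1}(\R^n)$. This is an open condition, so Theorem \ref{approx} applies. We then make this function a root of a polynomial that has no root on the imaginary axis. The spectral factorization of that polynomial, in the manner of Fej\'er and Riesz, produces the equation of $\nu(A)$.

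Theorem \ref{branches} is trivial if $W$ is a point or $\C^n$, so let $0<j=\dim W<n$.

\begin{notation}
A number is \emph{moderate} if it is at most $2^{(2^nr)^{O(1)}}$. A moderate number stays moderate when raised to a power $(nr)^{O(1)}$.

We fix a generic linear map $(\pi,\ell):\C^n\to\C^j\times\C$. Then $\pi|_W$ is finite of degree $r$, and $(\pi,\ell)$ maps $W$ finitely and birationally onto a hypersurface $H=\{P=0\}$ of degree $r$. So $Y$ is also the normalization of $H$. The fibers of $\pi\circ\nu$, and hence those of $\nu$, have at most $r$ points.
\end{notation}

We need coordinates on $Y$. They come from the classical description of the normalization as a ring of endomorphisms, applied to the adjoint ideal.

\begin{proposition}\label{normalization}
There are $a,b_1,\dots,b_n\in\C[X]$ of degree at most $(2r)^{2^{O(n)}}$, with $a|_W\neq0$, such that the functions $y_i=b_i/a$ are regular on $Y$, and on each fiber of $\nu$ at least one $y_i$ is injective.
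\end{proposition}

\begin{proof}
Let $\mu:\tilde H\to\bar H$ be a projective resolution of the closure $\bar H\subset\mathbb P^{j+1}$. The sheaf $\mathcal F=\mu_*\omega_{\tilde H}$ is a nonzero subsheaf of $\omega_{\bar H}=\mathcal O_{\bar H}(r-j-2)$, and it is a module over $\mu_*\mathcal O_{\tilde H}$. The Grauert--Riemenschneider and Kawamata--Viehweg theorems \cite[Section 4.3]{Laz} give $R^i\mu_*\omega_{\tilde H}=0$ and $H^i(\tilde H,\omega_{\tilde H}\otimes\mu^*\mathcal O(k))=0$ for $i,k>0$. So $H^i(\bar H,\mathcal F(k))=0$ for $i,k>0$. Hence $\mathcal F(j+1)$ is $0$-regular, and is generated by its global sections \cite[Section 1.8]{Laz}. These sections are restrictions of forms of degree $r-1$.

On the affine part we obtain an ideal $\mathfrak a\subset\C[H]$ which is stable under multiplication by $\C[Y]$. It has nonzero generators $a_1,\dots,a_M$ of degree less than $r$, with $M\le r^n$. A rational function which multiplies $\mathfrak a$ into itself is integral over $\C[H]$. Therefore $\C[Y]$ consists exactly of the fractions $b/a_1$ for which the system
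\[
b\,a_k=a_1\sum_l c_{kl}\,a_l+c_kP\qquad(1\le k\le M)
\]
has a polynomial solution $(c_{kl},c_k)$. By Hermann's theorem (see \cite[Section 3]{Asc}), the solutions of $M$ homogeneous linear equations, with coefficients of degree at most $\delta$ in at most $n$ variables, are generated by solutions of degree at most $(2M\delta)^{2^n}$. So $\C[Y]$ is generated as a $\C[H]$-module by a finite-dimensional space $\mathcal L$ of fractions $b/a_1$ with $\deg b\le(4r^{n+1})^{2^n}$.

Since $\C[H]\subset\C[W]$, the space $\mathcal L$ separates the points of each fiber of $\nu$. Its elements which are not injective on a given fiber form a finite union of hyperplanes. Consider the constructible set of $(x,y_1,\dots,y_n)\in W\times\mathcal L^n$ such that no $y_i$ is injective on $\nu^{-1}(x)$. It has dimension at most $j+n(\dim\mathcal L-1)<\dim\mathcal L^n$. A generic element of $\mathcal L^n$, composed with $(\pi,\ell)$, is therefore as required.
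\end{proof}

The map $(\nu,y_1,\dots,y_n)$ is proper and injective. We use it to identify $Y$, as a topological space, with the closure in $\C^{2n}$ of
\[
\{(x,y)\mid x\in W,\ a(x)\ne0,\ a(x)y_i=b_i(x)\text{ for all } i\}.
\]
As $W$ is defined by equations of degree at most $r$ \cite{Hei}, this is a semi-algebraic set of moderate complexity. So are $Y_0=\nu^{-1}(\R^n)$ and, by (F3), $A$.

\begin{notation}\label{norm}
Let $e$ be the continuous function on $Y_0$ equal to $1$ on $A$ and to $-1$ elsewhere. For $c=(c_{ik})\in\C^{nr}$ put
\[
g_c=\sum_{i=1}^n\sum_{k=0}^{r-1}c_{ik}\,y_i^k\in\C[Y].
\]
For $z\in\C^j$ put
\[
\tilde q(z,x,c,T,t)=\prod_{p\in(\pi\circ\nu)^{-1}(z)}\Bigl(T-g_c(p)+\sum_{i=1}^nt^i\bigl(x_i-\nu_i(p)\bigr)\Bigr),
\]
where the points are counted with their multiplicities, so that there are $r$ factors. Finally let $q(x,c,T,t)=\tilde q(\pi(x),x,c,T,t)$.
\end{notation}

By Lagrange interpolation, every function on a fiber of $\nu$ is the restriction of some $g_c$.

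The expression $\tilde q$ is a variant of the Chow form. It is the norm from $\C(Y)$ to $\C(z)$ of a polynomial whose coefficients are integral over $\C[z]$, so it is a polynomial in all its variables. By Lemma \ref{weight} in $\R^{2j}$, the coordinates of the points of $Y$ over $z$ are bounded by a weight of moderate degree in $z$. This bounds the growth in $z$, and hence the degree, of $\tilde q$. So $q$ has moderate degree. It is monic of degree $r$ in $T$, and has degree at most $nr$ in $t$. A product vanishes in $\C[t]$ only if one of its factors does, so
\begin{equation}\label{key}
q(x,c,T,\cdot)=0\text{ in }\C[t]\iff T=g_c(p)\text{ for some }p\in\nu^{-1}(x).
\end{equation}

For $f\in\C[T]$ we define $f^*\in\C[T]$ by $f^*(T)=\overline{f(-\bar T)}$. We write $t_+=\max(t,0)$.

\begin{construction}[Equation of $\nu(A)$]\label{constr}
We may assume $Y_0\ne\emptyset$.
\begin{enumerate}[1.]
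\item For $s\ge1$, $x\in\R^n$ and $c\in\C^{nr}$ let
\[
\Phi_s(x,c)=\sup_{p\in Y_0}\ \bigl(1-e(p)\re g_c(p)\bigr)_+\,\bigl(1-s|\nu(p)-x|\bigr)_+ .
\]
Choose a weight $w$ such that for every $x$ there is $c$ with $|c|^2\le w(x)/4$ and $\Phi_{w(x)}(x,c)=0$. Let $c(x)$ minimize $\Phi_{w(x)}(x,c)+|c|^2/w(x)$.
\item Choose $\tilde c:\R^n\to\C^{nr}$, with Nash real and imaginary parts, such that $|g_{\tilde c(x)}-g_{c(x)}|<\frac12$ on $\nu^{-1}(x)$ for all $x\in\R^n$.
\item For the integers $0\le t\le nr^2$ put $q_t(x,T)=q(x,\tilde c(x),T,t)$, and let
\[
\Pi=\sum_{t=0}^{nr^2}q_t\,q_t^* .
\]
Let $\Pi_+$ (resp.\ $\Pi_-$) be the monic factor of $\Pi(x,\cdot)$ which collects the roots with positive (resp.\ negative) real part.
\item Output
\[
h=\sum_{t=0}^{nr^2}\bigl|\Res_T(\Pi_+,q_t)\bigr|^2 .
\]
\end{enumerate}
\end{construction}

\begin{proof}[Proof of correctness]
Let $x_0\in\R^n$, and choose $c$ with $g_c=2e$ on $\nu^{-1}(x_0)$. Since $\nu$ is proper, there is $\delta>0$ such that $e\re g_c\ge1$ at all points of $Y_0$ over the ball of center $x_0$ and radius $2\delta$. Then $\Phi_s(x,c)=0$ for $|x-x_0|<\delta$ and $s\ge1/\delta$. So the condition imposed in Step 1 holds eventually, and $w$ exists by Lemma \ref{weight}.

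By properness again, the supremum defining $\Phi$ can locally be taken over a fixed compact set. Hence $\Phi$ is continuous in $(s,x,c)$. It is also nonnegative and convex in $c$. The minimizer $c(x)$ is thus unique and locally bounded, hence continuous. The minimum is at most $\frac14$, so $e\re g_{c(x)}\ge\frac34$ on $\nu^{-1}(x)$.

By Lemma \ref{weight}, the inequality in Step 2 holds as soon as the real and imaginary parts of the coordinates of $\tilde c-c$ are bounded by the inverse of a suitable weight. So $\tilde c$ exists by Theorem \ref{approx}(b), and
\begin{equation}\label{signs}
e(p)\re g_{\tilde c(x)}(p)>0\qquad\text{for } x\in\R^n,\ p\in\nu^{-1}(x).
\end{equation}

The polynomial $\Pi$ has degree $2r$ in $T$, with constant leading coefficient $(-1)^r(nr^2+1)$. For $T\in i\R$ we have $\Pi(x,T)=\sum_t|q_t(x,T)|^2$. If this sum were zero, then $q(x,\tilde c(x),T,\cdot)$ would have more than $nr$ roots and so would vanish identically. This contradicts \eqref{key} and \eqref{signs}. So $\Pi(x,\cdot)$ has no root on $i\R$, for any $x\in\R^n$.

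Since $\Pi^*=\Pi$, the reflection $\lambda\mapsto-\bar\lambda$ exchanges the roots of $\Pi_+$ and $\Pi_-$, and both factors have degree $r$. Locally in $x$, the power sums of the roots of $\Pi_+$ are integrals of $T^k\partial_T\Pi/(2\pi i\,\Pi)$ along a fixed contour. So the coefficients of $\Pi_+$ are analytic in $x$. They are also semi-algebraic, and therefore $h$ is a Nash function.

Fix $x\in\R^n$ and let $\lambda_1,\dots,\lambda_r$ be the roots of $\Pi_+$. The resultants in Step 4 are $nr^2+1$ values of the polynomial $\prod_kq(x,\tilde c(x),\lambda_k,\cdot)$, whose degree is at most $nr^2$. By \eqref{key}, $h(x)=0$ if and only if some $\lambda_k$ equals $g_{\tilde c(x)}(p)$ for some $p\in\nu^{-1}(x)$. Every such number $g_{\tilde c(x)}(p)$ is a root of all the $q_t$, hence of $\Pi$. By \eqref{signs} it is a root of $\Pi_+$ exactly when $p\in A$. So the zero set of $h$ is $\nu(A)$.
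\end{proof}

The degree of $h$ is estimated with the following form of B\'ezout's inequality.

\begin{lemma}\label{tower}
Let $\alpha_1,\dots,\alpha_M$ belong to a field containing $\C(X_1,\dots,X_n)$. Suppose that each $\alpha_i$ is a root of a nonzero polynomial $Q_i(X,\alpha_1,\dots,\alpha_{i-1},\cdot)$, where $Q_i\in\C[X,U_1,\dots,U_i]$ has degree at most $E$. Then $\alpha_M$ is annihilated by a nonzero element of $\C[X,T]$ of degree at most $E^M$.
\end{lemma}

\begin{proof}
The point $(X,\alpha)$ is a generic point of an irreducible variety $V\subset\C^{n+M}$ of dimension $n$. Near a general point of $V$, each $Q_i$ has a nonvanishing coefficient as a polynomial in $U_i$. There the set $\{Q_1=\dots=Q_M=0\}$ has finite fibers over $\C^n$. So $V$ is an irreducible component of this set, and $\deg V\le E^M$ \cite{Hei}. The projection of $V$ to the coordinates $(X,U_M)$ is dense in a hypersurface of degree at most $\deg V$.
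\end{proof}

For a real Nash function we get a real annihilating polynomial by taking the real or imaginary part.

\begin{proof}[Degree analysis]
The weights and the map $c$ are obtained from $Y_0$ and $A$ by a bounded number of applications of Lemma \ref{weight}, and of (F2) with $O(nr)$ variables. So they have moderate complexity. By Theorem \ref{approx}(b), the $2nr$ real coordinates of $\tilde c$ have moderate degree.

The complex-valued Nash functions on $\R^n$ form a domain. In an algebraic closure of its fraction field, let $\lambda_1,\dots,\lambda_r$ be the roots of $\Pi_+$ and $\lambda'_1,\dots,\lambda'_r$ those of $\Pi_-$. The conjugate of $\Res_T(\Pi_+,q_t)$ is $\Res_T(\Pi_-,q_t^*)$, so
\[
h=\sum_t\prod_{k=1}^rq_t(\lambda_k)\,q_t^*(\lambda'_k).
\]
Now $\Pi$ is a polynomial of moderate degree in $X$, $T$ and the real coordinates of $\tilde c$. Likewise $h$ is a polynomial of moderate degree in $X$, these coordinates and the $2r$ roots of $\Pi$. Lemma \ref{tower} applies with $E$ moderate and $M=2nr+2r+1$. Hence $h$ has moderate degree.
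\end{proof}

\begin{proof}[Proof of Theorem \ref{branches}]
Take the function $h$ of Construction \ref{constr}.
\end{proof}

To deduce Theorem \ref{main}(a) we bound the degrees of the complex varieties attached to $X$. Let $X$ be described by a family $\mathcal P$ of at most $D$ polynomials of degree at most $D$. Stratify $X$ into finitely many connected Nash manifolds, satisfying the frontier condition, on which the signs of $\mathcal P$ are constant \cite[Section 9.1]{BCR}. The strata which are open in $X$ have dense union in $X$. The Zariski closure $W_S\subset\C^n$ of such a stratum $S$ is irreducible, of dimension $\dim S$. Let $\mathcal W$ be the set of these varieties.

The next bound is of the same kind as those in \cite{RV}. It is proved by the deformation technique of \cite[Chapter 12]{BPR}.

\begin{proposition}\label{closures}
$\sum_{W\in\mathcal W}\deg W\le D^{O(n)}$.
\end{proposition}

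\begin{proof}
Let $S$ be an open stratum of dimension $j<n$, and let $x\in S$. Let $Q$ be the sum of the squares of the elements of $\mathcal P$ which vanish on $S$. The real zeros of $Q$ near $x$ satisfy the same sign condition as $x$. So they lie in $X$, and hence in $S$. Split the coordinates as $(z,u)\in\R^j\times\R^{n-j}$ so that $S$ is a graph over $z$ near $x$. Put
\[
Q_\eps=Q+\eps\sum_iu_i^{2D+2},
\]
where $\eps$ is a new variable. Let $V\subset\C^{n+1}$ be the union of the irreducible components of $\{\partial Q_\eps/\partial u=0\}$ which are not contained in $\{\eps=0\}$.

For fixed $z$ and $\eps\ne0$, the leading forms of these equations are nonzero multiples of the $u_i^{2D+1}$, so there are finitely many solutions. Hence $\dim V\le j+1$, and $V_0=V\cap\{\eps=0\}$ has dimension at most $j$. The degrees of the components of $V_0$ add up to at most $(2D+2)^n$.

If $(z,u)\in S$ is close to $x$, then $u$ is a strict local minimum of $Q(z,\cdot)$. It is thus a limit of local minima of $Q_\eps(z,\cdot)$ as $\eps\to0$, and so $(z,u)\in V_0$. It follows that $W_S$ is a component of $V_0$. Finally $V_0$ depends only on $Q$ and on the splitting, and by (F1) there are at most $2^nD^{O(n)}$ possibilities for these.
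\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $W\in\mathcal W$, with normalization $\nu:Y\to W$. An analytic function $\phi$ on $\R^n$ extends holomorphically to a neighborhood of $\R^n$. A normal variety is locally irreducible as an analytic space. So the points of $\nu^{-1}(\R^n)$ at which the germ of $\phi\circ\nu$ on $Y$ is zero form an open and closed subset of $\nu^{-1}(\R^n)$. Let $A_W$ be the intersection of these subsets over all $\phi$ vanishing on $\Omega$. It is a union of connected components of $\nu^{-1}(\R^n)$.

By Theorem \ref{branches} and Proposition \ref{closures}, $\nu(A_W)$ is the zero set of a Nash function $h_W$ of degree $2^{D^{O(n)}}$. There are $D^{O(n)}$ varieties $W$, so by Lemma \ref{tower} the product $h=\prod_Wh_W$ also has degree $2^{D^{O(n)}}$. By the definition of the $A_W$, the zero set of $h$ is contained in the analytic closure of $\Omega$.

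For the opposite inclusion it suffices to show that $h$ vanishes on $\Omega$. Consider the points $x\in\Omega$ which lie in an open stratum $S$ and are smooth points of $W_S$. They are dense in $\Omega$. Near such a point, $S$ is contained in $\Omega$ and is a totally real submanifold of $W_S$ of maximal dimension. So every $\phi$ vanishing on $\Omega$ vanishes on $W_S$ near $x$, and $x\in\nu(A_{W_S})$. By continuity $h$ vanishes on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $k=n-3$, and use coordinates $(z,t,y,x_1,\dots,x_k)$. The linear form $L(x)=\sum_id^{i-1}x_i$ is positive and injective on $U=\{1,\dots,d\}^k$. Let $V\subset\R^n$ be defined by the equations
\begin{equation}\label{example}
\prod_{a=1}^d(x_i-at)=0\quad(1\le i\le k),\qquad y^2=z^2t^2+tL(x),
\end{equation}
which have degree at most $d$. Put $s_u(z)=\sqrt{z^2+L(u)}$ for $u\in U$. Then $V$ is the union of the Nash surfaces
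\[
V_u^\pm=\{x=tu,\ y=\pm t\,s_u(z)\}.
\]
The set $X=V\cap\{yt\ge0\}=\bigcup_uV_u^+$ has complexity $2d$, since \eqref{example} can be replaced by one sum of squares. It is the zero set of the Nash function
\[
\prod_{u\in U}\bigl(|x-tu|^2+(y-ts_u(z))^2\bigr).
\]

Let $h$ be any Nash function with zero set $X$, annihilated by a polynomial $P\ne0$. The Taylor coefficients of $h$ along the $z$-axis are Nash functions of $z$. So the Taylor series $\hat h$ belongs to $\K[[t,y,x]]$, where $\K$ is an algebraic closure of $\R(z)$ containing the Nash functions on $\R$. This series is a root of $P$.

The series $\hat h(t,\pm ts_u,tu)\in\K[[t]]$ is the expansion of the restriction of $h$ to $V_u^\pm$. This restriction is analytic in $(z,t)\in\R^2$. It vanishes identically for the sign $+$, and is nonzero at $t\ne0$ for the sign $-$. Hence
\[
\hat h(t,ts_u,tu)=0,\qquad \hat h(t,-ts_u,tu)\ne0\qquad(u\in U).
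\]

The polynomials $z^2+L(u)$ are distinct, monic and irreducible in $\R[z]$, so they are independent modulo squares in $\R(z)$. For every $\sigma\in\{-1,1\}^U$ there is therefore an automorphism of $\K$ over $\R(z)$ sending each $s_u$ to $\sigma_us_u$. Applying it to the coefficients of $\hat h$ gives a root $\hat h_\sigma$ of $P$ with
\[
\hat h_\sigma(t,\sigma_uts_u,tu)=0,\qquad \hat h_\sigma(t,-\sigma_uts_u,tu)\ne0\qquad(u\in U).
\]
So $\hat h_\sigma$ determines $\sigma$. Thus $P$ has $2^{d^k}$ distinct roots in the domain $\K[[t,y,x]]$, and $\deg P\ge2^{d^k}$.
\end{proof}

\begin{remark}
Theorem \ref{main} is about zero sets. It does not bound the degrees of generators of sheaves of Nash ideals, or of extensions modulo such sheaves, which are also considered in \cite{CRS01,CRS04}.
\end{remark}

\section{Consequences}

In this section $X\subset\R^n$ is an algebraic set defined by any number of equations of degree at most $d$, with $d\ge2$. The sum $Q$ of their squares also defines $X$, so $X$ has complexity $2d$.

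\subsection{Equations of analytic components}

As a global analytic set, $X$ has a decomposition into irreducible components \cite{WB}. Let $X'$ be the union of some of them, and $X''$ the union of the others. The set $\Omega=X\setminus X''$ is open in $X$ and contained in $X'$. Each component of $X'$ is covered by $X''$ and the analytic closure of $\Omega$, and it is not contained in $X''$. By irreducibility, the analytic closure of $\Omega$ is $X'$, so Theorem \ref{main}(a) applies.

For the algebraic set \eqref{example}, the analytic components are the surfaces $V_u^\pm$. We obtain the following.

\begin{theorem}[Equations of analytic components]
Every union of global analytic irreducible components of $X$ is the zero set of a Nash function of degree $2^{d^{O(n)}}$. For all $n,d\ge4$ there are examples in which degree at least $2^{d^{\,n-3}}$ is necessary.
\end{theorem}

The results of \cite{CRS95,CS} give the existence of such a function, without an estimate.

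\subsection{Equations of connected components}

Connected components have much simpler equations.

\begin{theorem}[Equations of connected components]
Every union of connected components of $X$ is the zero set of a Nash function of degree $d^{n^{O(1)}}$.
\end{theorem}

\begin{proof}
Let $X'$ be such a union. By (F3) and Theorem \ref{approx}(a), there is a Nash function $h$ of complexity $d^{n^{O(1)}}$ which is positive on $X'$ and negative on $X\setminus X'$. Since $Q^2+h^2$ has no zero, $\sqrt{Q^2+h^2}-h$ is a Nash function. Its zero set is $X'$, and its complexity is $d^{n^{O(1)}}$ by (F2).
\end{proof}

The existence of such a function goes back to \cite{Mos}. The bound above is polynomial in $d$ for fixed $n$, whereas the construction by square roots recalled in the introduction gives an exponential one.

\end{document}
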